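\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\bj}{\mathbf j}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly nonlinear pulses in a periodic potential]{Strongly nonlinear modulated pulses in the Schr\"odinger equation with periodic potential}
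\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical defocusing cubic Schr\"odinger equation with a rapidly oscillating periodic potential and a nonlinearity of order one. In every dimension, well-prepared pulses are shown to follow a compressible Euler system whose equation of state is the lowest nonlinear Bloch band. Neither smallness, nor analyticity, nor a lower bound on the density is required. The approximation holds as long as the Euler solution is smooth and its local Bloch waves satisfy a stability condition of Krein type. At low density this condition excludes four-wave resonances, and the error estimate is shown to fail when such a resonance is active.
\end{abstract}
\maketitle

\section{Introduction and main result}

The subject of this paper is the limit $\e\to0$ in the equation
\begin{equation}\label{nls}
\I\e\partial_tu^\e=-\frac{\e^2}2\Delta u^\e+V\Big(\frac x\e\Big)u^\e+U(x)u^\e+|u^\e|^2u^\e,\qquad x\in\R^d,\quad d\ge1 .
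\end{equation}
The real potential $V$ is smooth and periodic with respect to a lattice $\Gamma\subset\R^d$. The real potential $U$ is smooth, and all its derivatives of order at least one are bounded. Equation \eqref{nls} describes a Bose--Einstein condensate in an optical lattice.

The existing WKB theory for this model is \emph{weakly nonlinear}: the cubic term carries a factor $\e$. In that scaling Carles, Markowich and Sparber \cite{CMS} treated a pulse in one Bloch band, and Giannoulis, Mielke and Sparber \cite{GMS} derived the four-wave mixing of several pulses. The carrier waves and their phases are then those of the linear problem. Without the factor $\e$, the interaction energy is comparable to the depth of the lattice, and it changes both the Bloch functions and the dispersion relation. The hydrodynamic theory of lattice condensates \cite{KMPS,MPS} concerns this \emph{supercritical} regime. For $V=0$ its justification is Grenier's theorem \cite{Gr}. For non-constant $V$ we know of no rigorous result, even for $d=1$ and short times.

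We shall prove that, for well-prepared data,
\begin{equation}\label{approx}
u^\e(t,x)=a(t,x)\,\chi\Big(\frac x\e;|a|^2,\nabla\phi\Big)\,\E^{\I\phi(t,x)/\e+\I\phi_1(t,x)}+O(\e)\quad\text{in }L^2\cap L^\infty .
\end{equation}
Here $\chi(\cdot\,;\rho,k)$ is the nonlinear Bloch function with density $\rho$ and quasi-momentum $k$, and $\phi_1$ is a real phase independent of $\e$. If $h(\rho,k)$ is the energy per particle of this Bloch function, then $\rho=|a|^2$ and $k=\nabla\phi$ solve the Euler system
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho v)=0,\qquad\partial_tk+\nabla(\mu+U)=0,\qquad v=\nabla_kh,\quad\mu=\partial_\rho(\rho h).
\end{equation}
The main result, Theorem \ref{main}, gives an expansion to any order. It holds on every time interval on which the solution of \eqref{euler} is smooth and stays in a compact set of \emph{stable states} (Definition \ref{defstable}). The amplitude $a$ is square integrable and may vanish on arbitrary sets. For every $V$, the stable states form an open set containing all $(\rho,0)$, $\rho\ge0$. A state $(0,k)$ with positive effective mass and zero-free, simple Bloch function is stable precisely when there is no non-trivial solution $q$ of
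\begin{equation}\label{res}
2E_1(k)=E_1(k+q)+E_1(k-q),
\end{equation}
where $E_1$ is the lowest linear band. This is the degenerate four-wave resonance of \cite{GMS}. Theorem \ref{unstable} and Lemma \ref{lemres} show that such a resonance, if it is transversal and its coupling constant is not zero, destroys the error estimate within a time $O(\e|\log\e|)$, although \eqref{euler} is still hyperbolic. Hyperbolicity of the limit system is therefore not enough.

The difficulty is that a direct estimate of the error loses a factor $\E^{Ct/\e}$. For $V=0$ one avoids this by subtracting a multiple of the momentum from the linearized energy. In a lattice the momentum is not conserved. The energy alone does not suffice either, because in the tails of a moving pulse the speed of sound tends to zero and Landau's criterion fails. We replace the momentum by a finite combination of \emph{lattice translations}, with a profile in the quasi-momentum that is adapted to the local Bogoliubov spectrum. After a correction of order $\e$, the resulting modulated energy is coercive and almost conserved, uniformly up to the vacuum.

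Let us indicate the work on which we build. The use of a complex amplitude together with a real phase is due to Grenier \cite{Gr}; see \cite{Ca} for external potentials. Modulated energies for $V=0$ appear in \cite{LZ,AC}, and the norm \eqref{norm} below is modeled on \cite{AC} and on the linearized estimates of Chiron and Rousset \cite{CR}. A multiplicative ansatz for the error is used in \cite{BKZ} for modulated plane waves without vacuum. A Whitham limit in a periodic medium was proved for a one-dimensional Boussinesq model in \cite{BDS}. The system \eqref{euler} is known formally from \cite{KMPS,MPS}. The instability of moving lattice condensates was predicted by Wu and Niu \cite{WN} and observed in \cite{Fa}.

Section \ref{secbloch} introduces nonlinear Bloch waves, stable states and the amplitude equations, and gives examples. The approximate solution is constructed in Section \ref{secformal} and justified in Section \ref{secjust}. Section \ref{secres} treats resonant states. The appendix contains the construction of the modified momentum for constant states.

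\section{Nonlinear Bloch waves and resonances}\label{secbloch}

We write $\Y=\R^d/\Gamma$, $\av\cdot$ for the mean over $\Y$, and $\Gamma^*$ for the dual lattice. The eigenvalues of $H(k)=\frac12(-\I\nabla_y+k)^2+V(y)$ on $L^2(\Y)$ are $E_1(k)\le E_2(k)\le\dots$. The space $C_b^\infty$ consists of the functions that are bounded with all derivatives, and $H^\infty=\bigcap_sH^s(\R^d)$.

\subsection{The nonlinear Bloch problem}

\begin{definition}
A \emph{state} $p=(\rho,k)\in[0,\infty)\times\R^d$ is \emph{regular} if there are $\mu\in\R$ and a zero-free $\chi\in C^\infty(\Y)$ with $\av{|\chi|^2}=1$ such that
\begin{equation}\label{bloch}
H_p:=H(k)+\rho|\chi|^2-\mu\ge0,\qquad\ker H_p=\C\chi .
\end{equation}
We normalize $\chi(0)>0$ and put $n=|\chi|^2$, $\bj=\Im(\bar\chi\nabla\chi)+kn$, $v=\av\bj$.
\end{definition}

Equation \eqref{bloch} gives $\dv_y\bj=0$. Let $h_p(\psi)=\av{\bar\psi H(k)\psi+\frac\rho2|\psi|^4}$. If $\av{|\psi|^2}=1$, then
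\[
h_p(\psi)-h_p(\chi)=\av{\bar\psi H_p\psi}+\tfrac\rho2\av{(|\psi|^2-n)^2}.
\]
So $\chi$ is the minimizer of $h_p$, unique up to a phase, and we set $h(\rho,k)=h_p(\chi)$.

Let $\chi^\perp$ be the complex orthogonal complement of $\chi$. The real-linear operator
\[
\Lambda_pR=H_pR+2\rho\chi\Re(\bar\chi R)
\]
is elliptic, and its compression to $\chi^\perp$ is positive definite. To solve \eqref{bloch} near $p$, normalize $\chi+R$ with $R\in\chi^\perp$, take the Rayleigh quotient for $\mu$, and apply the implicit function theorem to the projection of the equation onto $\chi^\perp$. The remaining component vanishes, since the residual is orthogonal to $\chi+R$. Thus the regular states form a relatively open set, on which $\chi,\mu,h$ are smooth up to $\rho=0$.

We denote partial derivatives by subscripts. The Feynman--Hellmann formula gives $v=h_k$ and $\mu=(\rho h)_\rho$. Hence the matrix $v_k$ is symmetric and $\mu_k=v+\rho v_\rho$. Differentiating $H_p\chi=0$ in $\rho$ and testing with $\chi$ and $\chi_\rho$, we also find
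\begin{equation}\label{compress}
\mu_\rho=\av{(n+\rho n_\rho)^2}+2\rho\av{\bar\chi_\rho H_p\chi_\rho}\ge1 .
\end{equation}

\subsection{Resonances and stable states}

In the variables $\tau=t/\e$, $y=x/\e$, the Bloch wave $\sqrt\rho\,\chi(y)\E^{\I(k\cdot y-\mu\tau)}$ solves \eqref{nls} with $U=0$. A perturbation $\E^{\I(k\cdot y-\mu\tau)}(f_+\E^{\I q\cdot y}+\bar f_-\E^{-\I q\cdot y})$, with periodic $f_\pm$, solves the linearized equation if $\I\partial_\tau(f_+,f_-)=\sigma_3L_p(q)(f_+,f_-)$, where $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
L_p(q)=\begin{pmatrix}H(q+k)+2\rho n-\mu&\rho\chi^2\\ \rho\bar\chi^2&H(q-k)+2\rho n-\mu\end{pmatrix}.
\]

\begin{definition}\label{defstable}
A regular state $p$ is \emph{hyperbolic} if $v_k$ is positive definite. It is \emph{stable} if, in addition, for each $q\in\R^d\setminus\Gamma^*$ there is $\omega\in\R$ with
\begin{equation}\label{krein}
L_p(q)-\omega\sigma_3>0 .
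\end{equation}
\end{definition}

Under \eqref{krein} the spectrum of $\sigma_3L_p(q)$ is real, and $\omega$ separates the eigenvalues of positive Krein signature from those of negative signature. Landau's criterion is the special case $\omega=0$.

For $\gamma\in\Gamma$ let $\delta_\gamma z=\frac12(z(\cdot+\gamma)-z(\cdot-\gamma))$. Norms without subscript are those of $L^2(\R^d)$. The next lemma, proved in the appendix, turns \eqref{krein} into a coercive quadratic form.

\begin{lemma}\label{lemframe}
The stable states form a relatively open set. For every compact subset $\mathcal K$ of it there are a finite set $F\subset\Gamma$, smooth real functions $c_\gamma(p)$, $\gamma\in F$, defined near $\mathcal K$, and $\rho_0,c>0$, such that
\[
\mathcal G_p(z)=\int_{\R^d}\tfrac12n|\nabla z|^2+\bj\cdot\Im(\bar z\nabla z)-\sum_{\gamma\in F}c_\gamma n\Im(\bar z\,\delta_\gamma z)\D y
\]
has the following properties for $p\in\mathcal K$ and $z\in H^1(\R^d)$.
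\begin{enumerate}
\item[(i)] If $\rho\le2\rho_0$, then $\sum c_\gamma\gamma=v$ and $\mathcal G_p(z)\ge c\|\nabla z\|^2$.
\item[(ii)] If $\rho\ge\rho_0$, then $\mathcal G_p(z)+2\rho\int n^2(\Re z)^2\ge c(\|\nabla z\|^2+\|\Re z\|^2)$.
\end{enumerate}
\end{lemma}

\subsection{The system of amplitude equations}

We write \eqref{euler} in terms of a complex amplitude and a real phase:
\begin{equation}\label{ampl}
\partial_ta+v\cdot\nabla a+\tfrac12a\dv v=0,\qquad\partial_t\phi+\mu+U=0,
\end{equation}
where $v$ and $\mu$ are evaluated at $p(t,x)=(|a|^2,\nabla\phi)$. A \emph{smooth solution} on $[0,T]$ is one with $a\in C^\infty([0,T];H^\infty)$ and $\nabla\phi\in C_b^\infty([0,T]\times\R^d)$, for which $p$ stays in a compact set of hyperbolic states.

\begin{lemma}\label{lemlwp}
Let $a^{\rm in}\in H^\infty$ and $\nabla\phi^{\rm in}\in C_b^\infty$, with $(|a^{\rm in}|^2,\nabla\phi^{\rm in})$ in a compact set of hyperbolic states. Then \eqref{ampl} has a unique smooth solution with these data on some interval $[0,T]$.
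\end{lemma}

\begin{proof}
The equations for $a\in\C\simeq\R^2$ and $k=\nabla\phi$ are
\begin{equation}\label{sym}
\begin{aligned}
\partial_ta+v\cdot\nabla a+a\,v_\rho\cdot\Re(\bar a\nabla a)+\tfrac12a\,v_k:\nabla k&=0,\\
\partial_tk+(\mu_k\cdot\nabla)k+2\mu_\rho\Re(\bar a\nabla a)&=-\nabla U .
\end{aligned}
\end{equation}
After multiplication of the second line by $v_k/(4\mu_\rho)$, which is positive definite by \eqref{compress}, this system is symmetric hyperbolic. Kato's local existence theorem in uniformly local Sobolev spaces \cite{Ka1} gives a solution in $C_b^\infty$. The two-form $\mathrm dk$ satisfies the homogeneous transport equation $\partial_t\mathrm dk+\mathrm d(\iota_{\mu_k}\mathrm dk)=0$, so it stays zero. Integrating the second equation of \eqref{ampl} in time gives $\phi$. The first one is a linear transport equation with coefficients in $C_b^\infty$, and it preserves $H^\infty$.
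\end{proof}

\subsection{Examples}

\begin{example}[Pulses of arbitrary size]\label{exrest}
Every state $(\rho,0)$ is stable. Indeed, $h_p$ has a positive minimizer $\chi$, which is then the simple ground state of $H(0)+\rho\chi^2$. Since $\bj=0$, formula \eqref{hess} gives $\xi\cdot v_k\xi=\min_{\beta}\av{n|\xi+\nabla\beta|^2}>0$ for $\xi\ne0$, and \eqref{fibre} gives \eqref{krein} with $\omega=0$. By openness, our results apply for a positive time to \emph{every} $V$ and \emph{every} $a^{\rm in}\in H^\infty$, provided $\|\nabla\phi^{\rm in}\|_{L^\infty}$ is below a threshold depending on $V$ and $\|a^{\rm in}\|_{L^\infty}$.
\end{example}

\begin{example}[Low density]\label{exlow}
For $\rho=0$ we have $h=\mu=E_1(k)$, and $L_p(q)$ is diagonal. So \eqref{krein} can be satisfied if and only if
\[
D_k(q):=E_1(k+q)+E_1(k-q)-2E_1(k)>0 .
\]
At a hyperbolic state $D_k$ is positive in a punctured neighborhood of $\Gamma^*$. Such a state is therefore stable exactly when \eqref{res} has no solution $q\notin\Gamma^*$. In contrast, Landau's criterion would force $v=0$.
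\end{example}

\begin{example}[A shallow lattice]\label{excos}
Let $d=1$ and $V=2\eta\cos y$, and fix $|k|<\frac12$. For small $\eta$ the state $(0,k)$ is hyperbolic. For $\eta=0$, $k\ge0$ and $0<q\le\frac12$ one has
\[
D_k(q)=\min\{q^2,(q-\tfrac12)^2+\tfrac14-k\}.
\]
As $\eta\to0$, $E_1$ converges uniformly, and in $C^2$ near $k$. Hence, for $|k|<\frac14$, the state $(\rho,k)$ is stable when $\eta$ and $\rho$ are small. Example \ref{excos2} shows that the value $\frac14$ is optimal.
\end{example}

\section{Formal derivation of the approximate solution}\label{secformal}

\subsection{The general strategy}

The function $A(t,x,x/\e)\E^{\I\phi/\e}$, with $A$ periodic in its last argument, solves \eqref{nls} if
\begin{equation}\label{twoscale}
\mathcal LA:=-\I\e\partial_tA+(\partial_t\phi+U)A+\tfrac12(-\I\nabla_y-\I\e\nabla_x+\nabla\phi)^2A+(V+W)A=0
\end{equation}
with $W=|A|^2$. We first eliminate the variable $y$ from this equation, without ever dividing by $a$.

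Let $\mathfrak D$ be the set of smooth $C^\infty(\Y)$-valued functions of $a$, $k$, $\nabla U$ and finitely many of their $x$-derivatives, defined when $(|a|^2,k)$ is regular. Let $\mathfrak D_0\subset\mathfrak D$ be the ideal generated by $\Re a$, $\Im a$ and their derivatives. Put $T_0=-v\cdot\nabla a-\frac12a\dv v$.

\begin{lemma}\label{lemformal}
There are $R_l,T_l\in\mathfrak D_0$ and real $\vartheta_l\in\mathfrak D$, $l\ge1$, with $T_l,\vartheta_l$ independent of $y$, such that, in the sense of formal power series,
\begin{equation}\label{eff}
\partial_ta=\sum_{l\ge0}\e^lT_l,\qquad\partial_t\phi+\mu+U=\sum_{l\ge1}\e^l\vartheta_l
\end{equation}
implies that $A=a\chi+\sum_{l\ge1}\e^lR_l$ solves \eqref{twoscale}. The functions $R_l,T_l,\vartheta_l$ vanish when $\nabla U$ and all derivatives of $a,k,\nabla U$ vanish.
\end{lemma}

\begin{proof}
Put $\Psi=a\chi$ and eliminate all time derivatives by \eqref{eff}. The equation holds at order $\e^0$ by \eqref{bloch}. At order $\e^l$ it reads
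\begin{equation}\label{cell}
H_pR_l+2\Psi\Re(\bar\Psi R_l)+\vartheta_l\Psi-\I T_{l-1}\chi-2\I a\chi_\rho\Re(\bar aT_{l-1})=F_l,
\end{equation}
where $F_l\in\mathfrak D_0$ depends only on $R_i,\vartheta_i,T_{i-1}$ with $i<l$. For $a\neq0$ the operator acting on $R_l$ is conjugate to $\Lambda_p$ by a constant phase, and for $a=0$ it is $H_p$. Once $T_{l-1}$ is chosen, the projection of \eqref{cell} onto $\chi^\perp$ therefore determines $R_l\in\mathfrak D_0$ with values in $\chi^\perp$. The component along $\chi$ is
\begin{equation}\label{solv}
a\Big[\vartheta_l+2\av{n\Re(\bar\Psi R_l)}-2\I\av{\bar\chi\chi_\rho}\Re(\bar aT_{l-1})\Big]=\av{\bar\chi F_l}+\I T_{l-1}.
\end{equation}
The bracket is real, since $\av{|\chi|^2}=1$. For $l\ge2$ we take $T_{l-1}=\I\av{\bar\chi F_l}$ and choose $\vartheta_l$ so that the bracket vanishes. For $l=1$ we have, with $P=-\I\nabla_y+k$,
\[
F_1=-\I a\chi_k\cdot\nabla(\mu+U)+\I P\cdot\nabla_x\Psi+\tfrac\I2(\dv k)\Psi .
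\]
Since $v=\av{\bar\chi P\chi}$, we have $\dv v=2\Re\av{\bar\chi P\cdot\nabla_x\chi}+\dv k$. The right side of \eqref{solv} thus equals $a$ times a real element of $\mathfrak D$, and this determines $\vartheta_1$. The last assertion follows by induction, because $T_0$ and $F_l$ vanish in that case.
\end{proof}

\subsection{The approximate solution and the carrier}

Fix a smooth solution $(a_0,\phi_0)=(a,\phi)$ of \eqref{ampl} on $[0,T]$. From now on $p,\chi,v,\dots$ refer to this solution. We solve \eqref{eff} by series $\sum\e^la_l$ and $\sum\e^l\phi_l$, with zero initial data for $l\ge1$.

The pair $(a_l,k_l)$ solves the linearization of \eqref{sym}, with a source in $C_b^\infty$ given by the previous terms. So it exists on all of $[0,T]$ and belongs to $C_b^\infty$. As in Lemma \ref{lemlwp}, one finds order by order that $k_l=\nabla\phi_l$, where $\phi_l\in C_b^\infty$ for $l\ge1$. Moreover $a_l\in C^\infty([0,T];H^\infty)$, because $a_l$ solves a linear transport equation in which every source term contains a factor $\partial^\nu a_i$ or $\partial^\nu\bar a_i$ with $i<l$.

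Let $N\ge2$. Insert these series into $A$, and truncate $A$ and the phase after the order $\e^N$. Calling the results $A^\e$ and $\phi^\e$, we define
\begin{equation}\label{uN}
u_N^\e(t,x)=A^\e(t,x,x/\e)\,\E^{\I\phi^\e(t,x)/\e}.
\end{equation}
Its initial value is $(a^{\rm in}\chi+\sum_{l=1}^N\e^lR_l)\E^{\I\phi^{\rm in}/\e}$. We use the norms $\|u\|_{H^s_\e}^2=\sum_{|\nu|\le s}\|(\e\partial_x)^\nu u\|^2$. Each term of $\mathcal LA^\e$ contains a factor in $H^\infty$. Hence the residual of $u_N^\e$ in \eqref{nls} satisfies
\begin{equation}\label{resid}
\sup_{[0,T]}\|\operatorname{res}(u_N^\e)\|_{H^s_\e}\le C_s\e^{N+1}.
\end{equation}

We also need a second approximate solution without zeros. Regard $\mathcal L=H_p+\e\mathcal L_1+\dots$ as a linear operator, with phase $\phi^\e$ and $W=|A^\e|^2$. We solve $\mathcal LB=O(\e^{N+1})$ in $C_b^\infty$ by the linear WKB method \cite{BLP,CMS}, with $B=b\chi+\e B_1+\dots+\e^NB_N$. At each order, $H_p$ is inverted on $\chi^\perp$ and a scalar transport equation is solved for the component along $\chi$. By the computation of $\av{\bar\chi F_1}$ above, the first of these equations is
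\[
\partial_tb+v\cdot\nabla b+\tfrac12b\dv v+\I\vartheta b=0
\]
with a real $\vartheta\in C_b^\infty$. We take $b(0)=1$. Then $m_0=|b|^2$ is bounded above and below. Since $\mathcal LA^\e=O(\e^{N+1})$, the amplitude $a$ solves the same equation as $b$. Therefore $g_0=a/b$ satisfies
\begin{equation}\label{g0}
(\partial_t+v\cdot\nabla)g_0=0,\qquad m_0|g_0|^2=\rho .
\end{equation}
We call $\Phi=B(t,x,x/\e)\E^{\I\phi^\e/\e}$ the \emph{carrier}. As $\chi$ has no zeros, $|\Phi|\ge c>0$ for small $\e$.

\section{Justification of the amplitude equations}\label{secjust}

In this section $p(t,x)$ stays in a compact set $\mathcal K$ of stable states, and $\e$ is small. Constants are independent of $\e$.

\subsection{The equation for the error}

We work in the variables $\tau=t/\e$, $y=x/\e$. Unmarked derivatives, integrals and norms refer to $y\in\R^d$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\R^d)$.

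Let $\mathcal C$ be the class of functions $c(\tau,y)=C^\e(\e\tau,\e y,y)$ whose profiles $C^\e$ are bounded in $C_b^\infty([0,T]\times\R^d\times\Y)$. For coefficients, $c=O(\e^l)$ means $\e^{-l}c\in\mathcal C$. All operations on $\mathcal C$ are performed on the profiles, and $\av c$ is the mean of the profile over $\Y$. For $c\in\mathcal C$ and $\gamma\in\Gamma$,
\begin{equation}\label{slow}
\partial_\tau c=O(\e),\qquad c(\cdot+\gamma)-c=O(\e),\qquad\av{\nabla c}=\e\nabla_x\av c .
\end{equation}
Put
\[
m=|\Phi|^2,\quad J=\Im(\bar\Phi\nabla\Phi),\quad g=\frac{u_N^\e}\Phi,\quad Kz=-\frac1{2m}\dv(m\nabla z)-\frac\I mJ\cdot\nabla z .
\]
By construction,
\begin{gather}
m=m_0n+O(\e),\qquad J=m_0\bj+O(\e),\qquad g=g_0+O(\e),\label{lead}\\
\partial_\tau m+\dv J=O(\e^3),\qquad\partial_\tau g+\I Kg=O(\e^3).\label{cons}
\end{gather}
Write $u^\e=u_N^\e+\Phi z$ and $f=2\Re(\bar gz)$. Then \eqref{nls} is equivalent to
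\begin{equation}\label{zeq}
\partial_\tau z=\mathcal Az-\I m\big(fz+|z|^2(g+z)\big)+O(\e^{N+1})z+\I\Phi^{-1}\operatorname{res}(u_N^\e),
\end{equation}
where
\[
\mathcal Az=-\I Kz-\I mfg .
\]
We shall estimate solutions of $\partial_\tau z=\mathcal Az$ in the norm
\begin{equation}\label{norm}
\cN(z)^2=\|\nabla z\|^2+\|f\|^2+\e^2\|z\|^2 .
\end{equation}
The following averaging lemma produces the small weight in front of $\|z\|^2$.

\begin{lemma}\label{lemav}
Let $Q$ be a symmetric operator which is a finite sum of terms $z\mapsto c\,\partial^\nu z(\cdot+\gamma)$ with $c\in\mathcal C$, $|\nu|\le2$ and $\gamma\in\Gamma$. Suppose that $Q1=0$ and that $\av{Qy_i}=O(\e)$ for each coordinate function $y_i$. Then
\[
|(Qz,z)|\le C(\|\nabla z\|^2+\e^2\|z\|^2).
\]
\end{lemma}

\begin{proof}
Choose $r$ so that the ball $B_{3r}$ contains no nonzero point of $\Gamma^*$. Split $z=z^\flat+z^\sharp$ by a smooth Fourier cut-off supported in $B_r$ and equal to $1$ near $0$. Then $\|z^\sharp\|_{H^1}+\|\nabla z^\flat\|_{H^1}\le C\|\nabla z\|$. One integration by parts bounds $(Qz^\sharp,z^\sharp)$. By Taylor's formula and $Q1=0$,
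\[
Qz^\flat=\sum_i(Qy_i)\,\partial_iz^\flat+\sum c\,Z_c ,
\]
where $Qy_i$ and $c$ belong to $\mathcal C$, and each $Z_c$ is an average of bounded translates of a second derivative of $z^\flat$. So $\|Qz^\flat\|\le C\|\nabla z\|$. By symmetry this bounds both mixed terms.

Each term of $(Qz^\flat,z^\flat)$ has the form $\int c\,\Theta$, where $\Theta$ has spectrum in $B_{2r}$ and $\|\Theta\|_{L^1}\le C\|z\|\|\nabla z\|$. Take an even Schwartz function $\varpi$ whose Fourier multiplier equals $1$ on $B_{2r}$ and is supported in $B_{3r}$. Then $\int c\,\Theta=\int(c*\varpi)\Theta$ and $\|c*\varpi-\av c\|_{L^\infty}\le C\e$. We may thus replace each coefficient by its mean, at the cost $C\e\|z\|\|\nabla z\|$. The first-order terms are then of this size by hypothesis. In the second-order terms we integrate by parts once and use $\nabla\av c=O(\e)$.
\end{proof}

\subsection{The modulated energy}

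Take $c_\gamma=c_\gamma(p(t,x))$ from Lemma \ref{lemframe}. We may assume that $F$ contains a basis of $\Gamma$. Define $c^1_\gamma$, vanishing off this basis, by $\sum c^1_\gamma\gamma=\sum c_\gamma\gamma-v$, and put $c^0_\gamma=c_\gamma-c^1_\gamma$. Then
\begin{equation}\label{split}
\sum_\gamma c^0_\gamma\gamma=v,\qquad c^1_\gamma=0\ \text{ where }\rho\le2\rho_0 .
\end{equation}
Inside a sum over $\gamma$, the subscripts $\pm$ denote translation by $\pm\gamma$. Let $w=w_\gamma=\frac12mc^0_\gamma$ and
\[
Z=J-2\sum_\gamma\gamma\int_0^1w(y-\theta\gamma)\D\theta .
\]
The leading profile of $Z$ is $Z_0=m_0\big(\bj-\sum c^0_\gamma\gamma\int_0^1n(y-\theta\gamma)\D\theta\big)$. It is divergence free in $y$, and has mean zero by \eqref{split}. So the antisymmetric matrix $\Xi\in\mathcal C$ with profile $\Xi_{il}=\Delta_y^{-1}(\partial_{y_l}Z_{0,i}-\partial_{y_i}Z_{0,l})$ satisfies
\[
G:=Z-\Dv\Xi=O(\e),\qquad\text{where }(\Dv\Xi)_i=\sum_l\partial_l\Xi_{il}.
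\]
We now define a discrete substitute for the vector field $mv\cdot\nabla$:
\[
Yz=\sum_\gamma\big[w(z_+-z)+w_-(z-z_-)\big]+G\cdot\nabla z .
\]
Since $\dv G=\dv Z$, we have exactly
\begin{equation}\label{skew}
Y1=0,\qquad Y+Y^*=-2\sum_\gamma(w-w_-)-\dv G=-\dv J .
\end{equation}
Consequently the operator
\[
S=mK+\I Y=-\tfrac12\dv m\nabla-\I(J\cdot\nabla-Y)
\]
is symmetric, and $S1=0$. Its quadratic form is
\[
(Sz,z)=\int\tfrac12m|\nabla z|^2+(J-G)\cdot\Im(\bar z\nabla z)-2\sum_\gamma w\Im(\bar zz_+).
\]
Insert $J-G=\Dv\Xi+2\sum\gamma\int_0^1w(\cdot-\theta\gamma)\D\theta$ and $\Im(\bar zz_+)=\int_0^1\Im(\bar z\,\gamma\cdot\nabla z(\cdot+\theta\gamma))\D\theta$. This expresses the form through $\nabla z$ alone:
\begin{multline}\label{grad}
(Sz,z)=\int\Big\{\tfrac12m|\nabla z|^2-\sum_{i,l}\Xi_{il}\Im(\partial_l\bar z\,\partial_iz)\\
+2\sum_\gamma w\int_0^1\!\!\int_0^\theta\Im\big(\gamma\cdot\nabla\bar z(y+\theta'\gamma)\;\gamma\cdot\nabla z(y+\theta\gamma)\big)\D\theta'\D\theta\Big\}\D y .
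\end{multline}

It remains to account for $c^1_\gamma$. On the set $\{\rho>\rho_0/2\}$ we have $|g|\ge c$, and we write $z=g\zeta$, $\zeta=\alpha+\I\beta$. There $f=2|g|^2\alpha$ and $\nabla g=O(\e)$. So the $L^2$ norms of $\alpha,\nabla\alpha,\nabla\beta$ over this set are bounded by $C\cN(z)$. With $\tilde c_\gamma=|g_0|^2c_\gamma^1$, we put
\[
\mathcal P(z)=2\sum_\gamma\int\tilde c_\gamma m\,\alpha\,\delta_\gamma\beta .
\]
By \eqref{split}, this involves only points of that set. The modulated energy is
\[
\mathcal E(z)=\mathcal E_0(z)+\Lambda\e^2\int m|z|^2,\qquad\mathcal E_0(z)=(Sz,z)+\frac12\int m^2f^2-\mathcal P(z).
\]

\begin{lemma}\label{lemcoer}
If the constant $\Lambda$ is large enough, then $C^{-1}\cN(z)^2\le\mathcal E(z)\le C\cN(z)^2$.
\end{lemma}

\begin{proof}
By \eqref{grad} and $\delta_\gamma\beta=\frac12\int_{-1}^1\gamma\cdot\nabla\beta(\cdot+\theta\gamma)\D\theta$, the form $\mathcal E_0$ is a bounded quadratic form of finite range in $(\nabla z,f,\alpha,\nabla\beta)$. This gives the upper bound.

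For the lower bound, suppose first that $z$ is supported in $|\e y-x_0|\le\delta$. We freeze the slow variable of all leading profiles at $x_0$, which changes the coefficients by $O(\delta+\e)$. The computation leading to \eqref{grad} applies to the frozen coefficients with $G=0$. Hence the frozen right side of \eqref{grad} is $m_0$ times the form $\mathcal G_p$, with $c_\gamma^0$ in place of $c_\gamma$ and $p=p(t,x_0)$.

If $\rho(t,x_0)\le\rho_0$, then $\mathcal P(z)=0$ and $c^0_\gamma=c_\gamma$, and Lemma \ref{lemframe}(i) applies. In this case we do not freeze the positive term $\frac12\int m^2f^2$. If $\rho(t,x_0)\ge\rho_0$, we substitute $\nabla z=g\nabla\zeta+O(\e)\zeta$ and $f=2|g|^2\alpha$ before freezing. We use $m_0|g_0|^2=\rho$ and $\int n\Im(\bar\zeta\delta_\gamma\zeta)=2\int n\alpha\,\delta_\gamma\beta$ to find
\[
\mathcal E_0(z)\ge\rho\Big(\mathcal G_p(\zeta)+2\rho\int n^2\alpha^2\Big)-C(\delta+\e)\cN(z)^2-C\e\|z\|\cN(z),
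\]
and Lemma \ref{lemframe}(ii) applies. In both cases, for $\delta$ small,
\begin{equation}\label{loc}
\mathcal E_0(z)\ge c(\|\nabla z\|^2+\|f\|^2)-C\e^2\|z\|^2,
\end{equation}
with constants independent of $\delta$.

For general $z$ take real cut-offs $\eta_l(\e y)$ with $\sum\eta_l^2=1$, supports of diameter at most $\delta$ in $x$, bounded overlap, and $|\nabla_x\eta_l|\le C/\delta$. Replacing $z$ by $\eta_lz$ multiplies $(\nabla z,f,\alpha,\nabla\beta)$ by $\eta_l$, up to terms bounded by $C\e\delta^{-1}|z|$ on the support of $\eta_l$. Also $\sum\eta_l(\e y)\eta_l(\e y')=1+O(\e/\delta)$ for bounded $y-y'$. Hence, if $\e\le\delta^2$,
\[
\Big|\mathcal E_0(z)-\sum_l\mathcal E_0(\eta_lz)\Big|\le C\delta\,\cN(z)^2+C_\delta\e^2\|z\|^2 .
\]
Sum \eqref{loc} over $l$, fix $\delta$ small, and then take $\Lambda$ large.
\end{proof}

\begin{lemma}\label{lemder}
If $z$ is an $H^\infty$ solution of $\partial_\tau z=\mathcal Az$, then $|\frac{\mathrm d}{\mathrm d\tau}\mathcal E(z)|\le C\e\,\cN(z)^2$.
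\end{lemma}

\begin{proof}
We write $\approx$ for equality up to terms bounded by $C\e\cN(z)^2$. Put
\[
Y'=m^{-1}Y,\qquad X=\partial_\tau+Y',\qquad D=\partial_\tau+\I K .
\]
The operator $Y'$ is $\sum c^0_\gamma\delta_\gamma$ plus an operator of order one with $O(\e)$ coefficients. By \eqref{slow}, for $c\in\mathcal C$ and real $\psi,\psi'$,
\begin{equation}\label{anti}
\Big|\int c\,(\psi\,\delta_\gamma\psi'+\psi'\,\delta_\gamma\psi)\Big|\le C\e\|\psi\|\|\psi'\| .
\end{equation}

\emph{Step 1: the kinetic part.} We have
\begin{equation}\label{dS}
\frac{\mathrm d}{\mathrm d\tau}(Sz,z)=(\dot Sz,z)-2\int mf\Im(\bar gSz),\qquad\dot S:=(\partial_\tau S)+\I K^*S-\I SK .
\end{equation}
The operator $\dot S$ is symmetric, and $\dot S1=0$. From $K^*=mKm^{-1}-\I m^{-1}\dv J$ and $S=\I m(X-D)$ we get
\[
\dot S=\I m[D,X]+(\partial_\tau m+\dv J)m^{-1}S .
\]
The commutator $[D,X]$ contains no $\tau$-derivative and has order at most two. Its coefficients are $O(\e)$, by \eqref{slow} and because $c^0_\gamma$ depends only on $(t,x)$. In view of \eqref{cons}, Lemma \ref{lemav} applies to $\dot S/\e$ once we have shown that
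\begin{equation}\label{key}
\av{m[D,X]y_i}=O(\e^2).
\end{equation}
For $\psi\in\mathcal C$, \eqref{cons} and \eqref{skew} give
\begin{align*}
mD\psi&=\partial_\tau(m\psi)+\dv\big(J\psi-\tfrac\I2m\nabla\psi\big)+O(\e^3),\\
mX\psi&=\partial_\tau(m\psi)+\dv(G\psi)+\sum_\gamma\big[w(\psi+\psi_+)-w_-(\psi_-+\psi)\big]+O(\e^3).
\end{align*}
The last bracket is a lattice difference of $w(\psi+\psi_+)$, whose mean is $c^0_\gamma\av{m\psi}+O(\e)$. Taking means and using \eqref{split}, we obtain
\begin{align*}
\av{mD\psi}&=\e\big(\partial_t\av{m\psi}+\dv_x\av{J\psi-\tfrac\I2m\nabla\psi}\big)+O(\e^2),\\
\av{mX\psi}&=\e\big(\partial_t\av{m\psi}+\dv_x(v\av{m\psi})\big)+O(\e^2).
\end{align*}
In the first formula take $\psi=Xy_i=v_i+O(\e)$. In the second take $\psi=Dy_i=m^{-1}(J_i-\frac\I2\partial_im)$, for which $\av{m\psi}=m_0v_i+O(\e)$. Both right sides are then
\[
\e\big(\partial_t(m_0v_i)+\dv_x(m_0v_iv)\big)+O(\e^2).
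\]
This proves \eqref{key}, and so $(\dot Sz,z)\approx0$.

\emph{Step 2: the interaction.} We have $\partial_\tau f=2\Re(z\,\partial_\tau\bar g)+2\Im(\bar gKz)$ and $\Im(\bar gSz)=m\Im(\bar gKz)+\Re(\bar gYz)$. The terms containing $Kz$ therefore cancel between \eqref{dS} and the derivative of $\frac12\int m^2f^2$, and
\[
\frac{\mathrm d}{\mathrm d\tau}\Big[(Sz,z)+\frac12\int m^2f^2\Big]\approx2\int m^2f\Re\big(z\,\partial_\tau\bar g-\bar gY'z\big).
\]
The defect in the Leibniz rule is
\[
Y'(\bar gz)-\bar gY'z-zY'\bar g=\frac1m\sum_\gamma\big[w(\bar g_+-\bar g)(z_+-z)-w_-(\bar g-\bar g_-)(z-z_-)\big],
\]
and its norm is at most $C\e\|\nabla z\|$. So the last integral is
\[
\approx-\int m^2f\,Y'f+2\int m^2f\Re(z\,X\bar g).
\]
The first term is $\approx0$, by \eqref{anti} and an integration by parts in $mG\cdot\nabla(f^2)$. For the second, \eqref{lead} and \eqref{g0} give
\[
Xg=\e(\partial_t+v\cdot\nabla_x)g_0+O(\e^2)=O(\e^2).
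\]
It is therefore bounded by $C\e^2\|f\|\|z\|\approx0$.

\emph{Step 3: the term $\mathcal P$.} By \eqref{cons}, on $\{\rho>\rho_0/2\}$ we have
\[
\partial_\tau\zeta=-\I K\zeta-2\I m|g|^2\alpha+O(\e)\cdot\nabla\zeta+O(\e^3)\zeta .
\]
Up to terms of norm at most $C\e\cN(z)$, this means
\begin{align*}
m\,\partial_\tau\alpha&=-\tfrac12\dv(m\nabla\beta)-J\cdot\nabla\alpha,\\
m\,\partial_\tau\beta&=\tfrac12\dv(m\nabla\alpha)-J\cdot\nabla\beta-2m^2|g|^2\alpha .
\end{align*}
Fix $\gamma$ and drop it from the notation. Note that $\delta(\tilde cm\alpha)=\tilde cm\,\delta\alpha+O(\e)\alpha_++O(\e)\alpha_-$, and that $\nabla\tilde c$ and $\dv J$ are $O(\e)$. Integrating by parts, also in the error terms that contain $\dv(m\nabla\alpha)$, we find
\begin{multline*}
\frac{\mathrm d}{\mathrm d\tau}\int\tilde cm\alpha\,\delta\beta\approx\int\tilde c\,\big(\delta\beta\;m\partial_\tau\alpha-\delta\alpha\;m\partial_\tau\beta\big)\\
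\approx\int\tilde c\,\Big(\tfrac m2\nabla\beta\cdot\delta\nabla\beta+\tfrac m2\nabla\alpha\cdot\delta\nabla\alpha+2m^2|g|^2\alpha\,\delta\alpha+J\cdot(\alpha\,\delta\nabla\beta+\nabla\beta\,\delta\alpha)\Big).
\end{multline*}
Each of the four terms is $\approx0$ by \eqref{anti}.

\emph{Step 4: the mass.} By \eqref{cons}, $|\frac{\mathrm d}{\mathrm d\tau}\int m|z|^2|\le C(\e^3\|z\|^2+\|f\|\|z\|)$. After multiplication by $\e^2$ this is $\approx0$.
\end{proof}

\subsection{Stability of the approximation}

For fixed $\e$, the equation $\partial_\tau z=\mathcal Az$ is well posed in every $H^s$. Indeed, $\sqrt m\,z$ solves a Schr\"odinger equation with the real magnetic potential $J/m$ and terms of order zero, all in $C_b^\infty$. Let $\mathcal U(\tau,\tau')$ be its propagator.

\begin{lemma}\label{lemprop}
For every odd integer $s\ge1$ and $0\le\tau'\le\tau\le T/\e$,
\[
\|\mathcal U(\tau,\tau')z\|_{H^s}\le C_s\,\e^{-1}\|z\|_{H^s}.
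\]
\end{lemma}

\begin{proof}
Let $z(\tau)$ be an $H^\infty$ solution. Lemmas \ref{lemcoer} and \ref{lemder} give $\cN(z(\tau))\le C\cN(z(\tau'))$. Since $\e\|z\|_{H^1}\le\cN(z)\le C\|z\|_{H^1}$, the case $s=1$ follows.

Let $s=2l+1$ and $z_l=\mathcal A^lz$. Then $\partial_\tau z_l=\mathcal Az_l+(\partial_\tau\mathcal A^l)z$. The operator $\partial_\tau\mathcal A^l$ has order at most $2l-1$ and $O(\e)$ coefficients, because the principal part of $\mathcal A$ is $\frac\I2\Delta$. For the same reason $\|z\|_{H^s}\le C(\|\nabla z_l\|+\|z\|)$. Duhamel's formula in the norm $\cN$, together with the case $s=1$, yields
\[
\|z(\tau)\|_{H^s}\le C\e^{-1}\|z(\tau')\|_{H^s}+C\e\int_{\tau'}^\tau\|z(\tau'')\|_{H^s}\D\tau'' .
\]
Gronwall's lemma and a density argument finish the proof.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $d\ge1$, and let $(a,\phi)$ be a smooth solution of \eqref{ampl} on $[0,T]$ such that $(|a|^2,\nabla\phi)$ stays in a compact set of stable states. Let $s>d/2$ be an odd integer, let $N\ge M>3+d/2$, and let $u_N^\e$ be given by \eqref{uN}. For every $c>0$ there are $\e_0,C>0$ with the following property. If $0<\e<\e_0$ and
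\[
\|u^\e(0)-u_N^\e(0)\|_{H^s_\e}\le c\,\e^M,
\]
then \eqref{nls} has a unique solution $u^\e\in C([0,T];H^s(\R^d))$, and
\begin{equation}\label{est}
\sup_{0\le t\le T}\|u^\e(t)-u_N^\e(t)\|_{H^s_\e}\le C\e^{M-1}.
\end{equation}
In particular \eqref{approx} holds uniformly on $[0,T]$. Moreover $|u^\e|^2\to\rho$ and $\e\Im(\bar u^\e\nabla_xu^\e)\to\rho v$ in the sense of distributions, where $(\rho,k)$ solves \eqref{euler}.
\end{theorem}

\begin{proof}
Multiplication by $\Phi^{\pm1}$ is bounded on $H^s(\R^d_y)$, uniformly in $\e$. Hence $\|u^\e-u^\e_N\|_{H^s_\e}$ is equivalent to $\e^{d/2}\|z\|_{H^s}$. Since $H^s$ is an algebra, \eqref{zeq} has a unique local solution, which continues as long as its norm is bounded. Let $\varrho(\tau)=\sup_{[0,\tau]}\|z\|_{H^s}$. Duhamel's formula, Lemma \ref{lemprop} and \eqref{resid} give, for $\tau\le T/\e$,
\[
\varrho\le C\e^{M-1-d/2}+C\e^{-2}\big(\varrho^2+\varrho^3+\e^{N+1}\varrho+\e^{N+1-d/2}\big).
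\]
As $M-1-d/2>2$ and $N\ge M$, a continuity argument shows that $\varrho\le C'\e^{M-1-d/2}$ on $[0,T/\e]$ for small $\e$. This proves \eqref{est}, and also $\|u^\e-u_N^\e\|_{L^\infty}\le C\e^2$. The remaining assertions follow from the form of $u_N^\e$ and from $\av n=1$, $\av\bj=v$.
\end{proof}

\begin{remark}
The time $T$ need not be small, and no derivatives are lost in \eqref{est}. As in \cite{CMS,GMS}, the data must contain finitely many correctors. For $V=0$ one has $\chi=1$, and any bounded set of wave vectors consists of stable states if $\Gamma$ is chosen fine enough. Higher bands, Bloch functions with zeros and focusing nonlinearities are not covered.
\end{remark}

\section{The case of resonant states}\label{secres}

The approximate solution $u_N^\e$ exists as soon as the states are hyperbolic. We show that this does not imply \eqref{est}, even if an arbitrary fixed power of $\e$ is given up. Call a regular state \emph{spectrally unstable} if $\sigma_3L_p(q)$ has a non-real eigenvalue for some $q$.

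\begin{theorem}\label{unstable}
Let $(a,\phi)$ be a smooth solution of \eqref{ampl}. Suppose that $U=0$, $a^{\rm in}=\sqrt\rho$ and $\phi^{\rm in}=k\cdot x$ near $x=0$, where $(\rho,k)$ is spectrally unstable. For every $\ell>0$ there are $C_\ell,M_\ell$ such that the following holds for $M\ge M_\ell$, $N\ge2M$, integer $s>d/2$ and small $\e$. There is a solution of \eqref{nls} with
\[
\|u^\e(0)-u_N^\e(0)\|_{H^s_\e}\le\e^M,\qquad\|u^\e(t)-u_N^\e(t)\|_{H^s_\e}>\e^{M-\ell}
\]
for some $t\le C_\ell\,\e|\log\e|$.
\end{theorem}

\begin{proof}
By the finite speed of propagation for \eqref{sym} and the last assertion of Lemma \ref{lemformal}, $u^\e_N$ equals the exact Bloch wave on a fixed neighborhood of $(t,x)=(0,0)$.

The spectrum of $\sigma_3L_p(q)$ is discrete and symmetric about the real axis, and non-real eigenvalues persist under small changes of $q$. So there is $q_0$, with $2q_0\notin\Gamma^*$, for which some eigenvalue has imaginary part $2\lambda>0$. Let $f_0$ be an eigenfunction, and let $\Pi(q)$ be the Riesz projection for a small circle around this eigenvalue, of radius less than $\lambda$. With a cut-off $\eta$ supported near $q_0$, put
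\begin{gather*}
(f_+,f_-)=\eta(q)\,\E^{-\I\tau\sigma_3L_p(q)}\Pi(q)f_0,\\
w^0=\E^{\I(k\cdot y-\mu\tau)}\int\big(f_+\E^{\I q\cdot y}+\bar f_-\E^{-\I q\cdot y}\big)\D q .
\end{gather*}
This solves the equation linearized at the Bloch wave. We normalize $\|w^0(0)\|_{H^s}=1$. The contour integrals for $\E^{\mp\I\tau\sigma_3L_p(q)}\Pi(q)$ and Plancherel's theorem give
\[
\|w^0(\tau)\|\ge c\,\E^{\lambda\tau},\qquad\|(1+|y|)^lw^0(\tau)\|\le C_l\,\E^{3\lambda\tau}\quad\text{for all }l,\ \tau\ge0 .
\]

Let $w=u^\e-u^\e_N$ have the initial value $\e^{M-d/2}w^0(0)$, and let $\tau_*=(\ell+1)|\log\e|/\lambda$. Suppose that $\|w\|_{H^s}\le\e^{M-\ell-d/2}$ as long as the solution exists in $[0,\tau_*]$. Then it exists up to $\tau_*$. The linearizations at $u_N^\e$ and at the Bloch wave agree for $|y|\le c/\e$. Elsewhere they differ by coefficients of order zero, bounded by $C(1+|y|)$. So $r=w-\e^{M-d/2}w^0$ satisfies $r(0)=0$ and
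\[
\frac{\mathrm d}{\mathrm d\tau}\|r\|\le C_0\|r\|+C\big(\e^{2(M-\ell)-d}+\e^{N+1-d/2}+\e^{M-d/2+l-1}\E^{3\lambda\tau}\big),
\]
where $C_0$ depends only on $\sup|a\chi|$. We have $\E^{C_0\tau_*}=\e^{-C_0(\ell+1)/\lambda}$. If $M$ and $l$ are large, it follows that $\|r(\tau_*)\|\le\e^{M-d/2}$. Hence $\|w(\tau_*)\|\ge c'\e^{M-\ell-1-d/2}$, which is a contradiction.
\end{proof}

At low density the instability is governed by the resonance condition and the coupling constant of \cite{GMS}.

\begin{lemma}\label{lemres}
Let $(0,k)$ be regular. Suppose that $E_1(k\pm q_0)$ are simple, with normalized eigenfunctions $\chi_\pm$, and that
\[
D_k(q_0)=0,\qquad\nabla D_k(q_0)\ne0,\qquad\kappa:=\av{\chi^2\bar\chi_+\bar\chi_-}\ne0 .
\]
Then $(\rho,k)$ is spectrally unstable for all small $\rho>0$.
\end{lemma}

\begin{proof}
For $\rho=0$ the operator $\sigma_3L_p(q_0)$ is self-adjoint. It has the double eigenvalue $\omega_0=E_1(k+q_0)-E_1(k)$, with eigenvectors $(\chi_+,0)$ and $(0,\bar\chi_-)$. Put $q=q_0+\rho q_1$. By first-order perturbation theory for a semisimple eigenvalue \cite[Chap.~II, \S5]{Ka2}, the two nearby eigenvalues are $\omega_0+\rho\omega_1+o(\rho)$, where $\omega_1$ is an eigenvalue of
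\[
\begin{pmatrix}e_++\nabla E_1(k+q_0)\cdot q_1&\kappa\\-\bar\kappa&e_-+\nabla E_1(k-q_0)\cdot q_1\end{pmatrix}
\]
and $e_\pm$ are real and independent of $q_1$. Since $\nabla D_k(q_0)\ne0$, we can choose $q_1$ so that the diagonal entries agree. Then $\Im\omega_1=\pm|\kappa|$.
\end{proof}

\begin{example}\label{excos2}
In Example \ref{excos} let $\frac14<k<\frac12$. For $\eta=0$ the function $D_k$ has a simple zero at $q_0=\frac12-\sqrt{k-1/4}$. Modulo $\Gamma^*=\mathbb Z$, the wave numbers $k\pm q_0$ are $k_\pm=k-\frac12\mp\sqrt{k-1/4}\in(-\frac12,\frac12)$. The zero persists for small $\eta$. For $|\xi|<\frac12$ the lowest Bloch wave is
\[
\E^{\I\xi y}\Big(1-\eta\sum_\pm\frac{\E^{\pm\I y}}{1/2\pm\xi}\Big)+O(\eta^2).
\]
Since $2k-k_+-k_-=1$, this gives
\[
\kappa=-\eta\Big(\frac2{1/2-k}+\frac1{1/2+k_+}+\frac1{1/2+k_-}\Big)+O(\eta^2),
\]
which is not zero for small $\eta\ne0$. So in a shallow lattice at low density, the Euler system is hyperbolic for $|k|<\frac12$, while \eqref{est} holds for $|k|<\frac14$ and fails for $\frac14<|k|<\frac12$. This is the threshold at half the Brillouin zone found in \cite{WN}.
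\end{example}

We make no claim about states that violate \eqref{krein} but still have real spectrum.

\appendix
\section{The modified momentum for constant states}

Here we prove Lemma \ref{lemframe}.

\emph{Step 1: the Hessian of the equation of state.} Let $p$ be regular. Take $\alpha_0\in\R$, with $\alpha_0=0$ if $\rho=0$, and $\xi\in\R^d$. For real $\alpha',\beta'\in H^1(\Y)$ with $\av{n\alpha'}=\av{n\beta'}=0$, put $\alpha=\alpha_0+\alpha'$ and
\[
\mathcal F_p=\big\langle\tfrac12n(|\nabla\alpha'|^2+|\xi+\nabla\beta'|^2)+2\alpha\,\bj\cdot(\xi+\nabla\beta')+2\rho n^2\alpha^2\big\rangle .
\]
If $\alpha_0=0$ and $\xi=0$, this equals $\Re\av{\bar R\Lambda_pR}$ with $R=\chi(\alpha'+\I\beta')\in\chi^\perp$, so it is coercive in $H^1$. We claim that
\begin{equation}\label{hess}
\min_{\alpha',\beta'}\mathcal F_p=2\rho\mu_\rho\alpha_0^2+2\alpha_0\,\mu_k\cdot\xi+\tfrac12\,\xi\cdot v_k\xi .
\end{equation}
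The equation $H_p\chi=0$ is equivalent to
\[
\dv\bj=0,\qquad-\frac{\Delta\sqrt n}{2\sqrt n}+\frac{|\bj|^2}{2n^2}+V+\rho n=\mu .
\]
Let a dot denote the derivative with respect to $p$ in the direction $(2\rho\alpha_0,\xi)$. Let $\alpha'+\I\beta'$ be $\dot\chi/\chi$, up to an imaginary constant. Differentiation gives
\begin{gather*}
\dv\big(2\alpha\bj+n(\xi+\nabla\beta')\big)=0,\\
-\tfrac12\dv(n\nabla\alpha)+\bj\cdot(\xi+\nabla\beta')+2\rho n^2\alpha=n\dot\mu .
\end{gather*}
These are the Euler--Lagrange equations for the minimum. Testing them with $\beta'$ and $\alpha$ gives $\mathcal F_p=\alpha_0\dot\mu+\frac12\xi\cdot(2\alpha_0v+\dot v)$. This is \eqref{hess}, because $\mu_k=v+\rho v_\rho$.

It follows from \eqref{hess} and \eqref{compress} that, at a hyperbolic state, $\mathcal F_p-2\alpha_0\mu_k\cdot\xi$ is coercive for the norm
\[
\mathbf n^2=|\alpha_0|^2+|\xi|^2+\|\alpha'\|_{H^1}^2+\|\beta'\|_{H^1}^2 .
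\]

\emph{Step 2: Bloch decomposition.} Put $\Omega(q)=\sum c_\gamma\sin(\gamma\cdot q)$ and $\nabla_q=\nabla+\I q$. The fibers of $\mathcal G_p$ are
\[
\mathcal G_{p,q}(z)=\big\langle\tfrac12n|\nabla_qz|^2+\bj\cdot\Im(\bar z\nabla_qz)-\Omega(q)n|z|^2\big\rangle .
\]
For the form in (ii) we decompose $\Re z$ and $\Im z$ separately. Its fibers, defined for complex periodic $\alpha,\beta$, are
\begin{equation}\label{fibre}
\begin{split}
\mathcal Q_{p,q}=\big\langle&\tfrac12n(|\nabla_q\alpha|^2+|\nabla_q\beta|^2)\\
&+2\Re\big(\bar\alpha\,(\bj\cdot\nabla_q\beta-\I\Omega(q)n\beta)\big)+2\rho n^2|\alpha|^2\big\rangle .
\end{split}
\end{equation}
This is one half of the quadratic form of $L_p(q)-\Omega(q)\sigma_3$ at $(\chi(\alpha+\I\beta),\bar\chi(\alpha-\I\beta))$.

\emph{Step 3: small $q$.} Fix a stable state $p_*$. For $p$ near $p_*$, put $e(p)=\mu_k$ if $\rho_*>0$, and $e(p)=v$ if $\rho_*=0$. Suppose that $|\Omega(q)-e(p)\cdot q|\le C_1|q|^3$.

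If $\rho_*>0$, write $\alpha=\alpha_0+\alpha'$ and $\beta=\beta_0+\beta'$, with constants $\alpha_0,\beta_0$ and $\av{n\alpha'}=\av{n\beta'}=0$. Put $\xi=\I q\beta_0$. With $\mathcal F_p$ extended as a Hermitian form,
\[
\mathcal Q_{p,q}=\mathcal F_p-2\Re(\bar\alpha_0\,\mu_k\cdot\xi)+O(|q|)\,\mathbf n^2 .
\]
If $\rho_*=0$, write $z=z_0+\alpha'+\I\beta'$ in the same way, with real $\alpha',\beta'$. After multiplying $z$ by a constant phase we may assume $z_0\ge0$. Put $\xi=qz_0$ and $\alpha_0=0$. Using $\dv\bj=0$ and $\av\bj=v$, we obtain
\[
\mathcal G_{p,q}(z)=\mathcal F_p+O(|q|+\rho)\,\mathbf n^2 .
\]
By Step 1, in both cases the fiber is at least $c\,\mathbf n^2$ for $p$ near $p_*$ and $|q|\le r$, where $r$ depends only on $p_*$ and $C_1$. These are the fiber versions of (ii) and (i), respectively.

\emph{Step 4: all $q$.} For $q\notin\Gamma^*$, let $I(q)$ be the set of $\omega$ satisfying \eqref{krein} at $p_*$. It is a non-empty interval. The set $\{(q,\omega):\omega\in I(q)\}$ is open, $I$ is $\Gamma^*$-periodic, and $I(-q)=-I(q)$. By Step 3, $e(p_*)\cdot q\in I(q)$ for small $q\ne0$. A partition of unity and antisymmetrization yield a smooth, odd, periodic function $\Omega_*$ with $\Omega_*(q)\in I(q)$, equal to $e(p_*)\cdot q$ near $0$.

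Approximate $\Omega_*$ in $C^3$ by a sine polynomial $\tilde\Omega$. Fix an $\R^d$-valued sine polynomial $\mathbf s(q)=q+O(|q|^3)$, and set
\[
\Omega=\tilde\Omega+\big(e(p)-\nabla\tilde\Omega(0)\big)\cdot\mathbf s .
\]
Step 3 applies, with $C_1$ and $r$ independent of the approximation. On the set $\operatorname{dist}(q,\Gamma^*)\ge r$, the fibers formed with $p_*$ and $\Omega_*$ are uniformly coercive in $H^1(\Y)$, by compactness. They remain so if $\tilde\Omega$ is close to $\Omega_*$ and $p$ is close to $p_*$.

Integration over $q$ proves the inequality in (ii) near $p_*$ if $\rho_*>0$, and both assertions of (i) near $p_*$ if $\rho_*=0$. In either case the fiber inequalities imply \eqref{krein} near $p_*$. So the set of stable states is open.

\emph{Step 5: patching.} Cover $\mathcal K$ by finitely many such neighborhoods, choosing those with $\rho_*>0$ inside $\{\rho>\rho_*/2\}$. Take $\rho_0$ so small that these do not meet $\{\rho\le2\rho_0\}$. On the other neighborhoods, the inequality in (i) implies that in (ii) wherever $\rho\ge\rho_0$. Both conditions are convex in the coefficients $c_\gamma$, so a partition of unity in $p$ completes the proof. \qed

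\end{document}
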